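\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\C{{\mathbb C}}
\def\ve{\varepsilon}
\def\cS{{\mathcal S}}

\begin{document}

\title{Contracting positively biased tensor networks\\ at constant bond dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates the contraction value of a random tensor network whose entries have unit variance and a small positive mean $\mu$. It works on every graph of bounded degree. For every fixed bond dimension $d$, it achieves relative error $\ve$ with high probability in time polynomial in $1/\ve$ and in the number $n$ of tensors. On the square lattice it requires $\mu\ge C/d$, and for complex Gaussian entries and large fixed $d$ it requires only $\mu\ge(1+\delta)/d$, which matches the predicted transition. The best previous algorithm for such means needed $d$ to grow at least linearly with $n$ and ran in quasi-polynomial time. Constant bond dimension was left open by Jiang, Chen, Schuch and Hangleiter.

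The algorithm truncates a continued fraction indexed by sets of vertices. We show that the truncation error decays exponentially in a fractional moment, although the denominators can be arbitrarily close to zero.
\end{abstract}

\section{Introduction}

\noindent{\bf Setup and Problem Statement.}
Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices and maximum degree $\Delta$. Fix an integer $d\ge 2$, the \emph{bond dimension}. For a labelling $x\in[d]^E$ of the edges, write $x_v$ for the labels of the edges at $v$. A tensor network assigns to each vertex a function $T_v:[d]^{\deg v}\to\C$, and its \emph{contraction value} is
\begin{equation}\label{eq:chi}
\chi=\sum_{x\in[d]^E}\ \prod_{v\in V}T_v(x_v).
\end{equation}
Partition functions of lattice models and amplitudes of quantum circuits can be written in this form. We study random networks with a positive bias,
\begin{equation}\label{eq:model}
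T_v(y)=\mu_v+A_v(y),\qquad \mu_v>0,
\end{equation}
where, in the main example, the $A_v(y)$ are independent standard complex Gaussians. The problem is to compute $\chi$ with small relative error for most realizations of the $A_v$.

On the square lattice the interesting means are of order $1/d$. For large $d$, almost half of the entries then have negative real part, and the terms of (\ref{eq:chi}) cancel heavily. We ask whether $\chi$ can nevertheless be approximated in polynomial time when $d$ is fixed and $n\to\infty$.

\vspace{.1in}
\noindent{\bf Related Previous Work.}
Exact contraction is $\#$P-hard in the worst case \cite{SWVC} and on average \cite{HHEG}, and it remains so under a positive bias \cite{JCSH}. It is efficient on graphs of small treewidth \cite{MS}. Patel and Regts \cite{PR} gave an approximation scheme for symmetric tensors all of whose entries are close to $1$.

Gray and Chan \cite{GC} observed that random networks become much easier to contract when their entries are shifted to be more positive. Chen, Jiang, Hangleiter and Schuch \cite{CJHS} located this transition on the square lattice at $\mu d=1$ for large $d$, using numerics and an effective spin model. The closest rigorous result is due to Jiang, Chen, Schuch and Hangleiter \cite{JCSH}. For the two-dimensional torus with $\mu\gtrsim1/d$ and $d\gtrsim n$, they give a quasi-polynomial time approximation algorithm. Following Eldar and Mehraban \cite{EM}, they bound the number of complex zeros by a second moment and then apply Barvinok's interpolation method. They pose constant bond dimension as an open problem, and point out that the cluster expansion does not converge absolutely there.

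Other recent work concerns norms and local observables of projected entangled pair states (PEPS). Belief propagation with cluster corrections is analyzed under strong injectivity in \cite{MZMAG}. The preprint \cite{Bath} gives a polynomial time algorithm for local observables of random PEPS of fixed bond dimension, as predicted in \cite{GG}. It relies on the traced physical legs of those networks, which are absent from (\ref{eq:model}).

\vspace{.1in}
\noindent{\bf Overview of Results.}
We solve the problem of \cite{JCSH} on all graphs of bounded degree (Theorem \ref{thm:main}). For large fixed $d$ the algorithm works down to the predicted transition. On the torus its running time is also polynomial in $d$, so it improves on \cite{JCSH} in the range $d\gtrsim n$ as well. The analysis rests on exponential decay of correlations (Theorem \ref{thm:decay}). We also show that the growth rate of $|\chi|$ changes its form at the same threshold (Theorem \ref{thm:phase}).

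As in \cite{JCSH}, we expand each tensor around its mean, which gives a polymer model with random complex weights. With Gaussian entries and fixed $d$, a positive fraction of these weights are large, and some local partition functions are nearly zero. The algorithms for polymer models in \cite{HPR} therefore do not apply. We instead truncate a recursion for ratios of partition functions, in the manner of Weitz \cite{W} and Bandyopadhyay and Gamarnik \cite{BG}. We bound its error in expectation over the instance, a technique used for random $k$-SAT by Montanari and Shah \cite{MoSh}. Small denominators are handled by the fractional moment method of Aizenman and Molchanov \cite{AM}.

The new ingredient is the form of the recursion. If vertices are removed one at a time, the error involves products of many ratios on overlapping subgraphs, and a single near-zero could make many of them large at once. We remove the whole neighbourhood of a family of polymers in one step. Each error term then has two sequences of denominators, each attached to a decreasing sequence of subgraphs, and these can be integrated out in order.

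\vspace{.1in}
\noindent{\bf Organization.}
Section \ref{sec:results} states the results. Section \ref{sec:alg} describes the algorithm and proves the estimates on its error. Section \ref{sec:proofs} proves the theorems, and Section \ref{sec:disc} lists what remains open.

\section{Preliminaries and Main Results}\label{sec:results}

Throughout, the tensors $A_v$ are independent and satisfy
\begin{equation}\label{eq:cov}
\E\big[A_v(y)\overline{A_v(y')}\,\big]=\mathbb I(y=y').
\end{equation}
We call them \emph{phase invariant} if $e^{i\phi}A_v$ has the same law as $A_v$ for all $v$ and all real $\phi$. This covers independent complex Gaussian entries, independent uniform phases, and the complex Haar ensemble of \cite{CJHS}. We measure the bias by
\[
\lambda=\min_{v\in V}\ \mu_v\,d^{\deg(v)/4}.
\]
On the square lattice with periodic boundary and constant mean, $\lambda=\mu d$. We consider two conditions.
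\begin{itemize}
\item[(A)] The $A_v$ are phase invariant, $\lambda\ge1+\delta$ for some $\delta\in(0,1]$, and $d\ge d_0(\delta)$.
\item[(B)] The $A_v$ are phase invariant or have independent real standard Gaussian entries, $\lambda\ge\lambda_0(\Delta)$, and $d\ge2$ is arbitrary.
\end{itemize}
The constants $d_0(\delta)$ and $\lambda_0(\Delta)$, and a third constant $n_0(\delta)$, are fixed in Lemma \ref{lem:param}. Logarithms are natural. Running time counts arithmetic operations on complex numbers at unit cost.

\begin{thm}\label{thm:main}
Assume (A) or (B). There is a deterministic algorithm which, given $G$, the tensors $T_v$, their means $\mu_v$ and $\ve,\zeta\in(0,1)$, outputs a number $\widehat\chi$ such that
\[
\prob\big\{|\widehat\chi-\chi|\le\ve|\chi|\big\}\ge1-\zeta .
\]
Its running time is at most $(n/\ve\zeta)^{C\log d}$. If $G$ is a two-dimensional torus and $\ve\zeta\ge e^{-c\sqrt n}$, the running time is at most $(nd/\ve\zeta)^{C}$. The constants $C,c>0$ depend only on $\Delta$ and $\delta$.
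\end{thm}

To state the decay of correlations, let $\E_x$ denote the average over a uniform labelling $x\in[d]^E$. For $U\subseteq V$ define
\begin{equation}\label{eq:Z}
Z(U)=\E_x\prod_{v\in U}\Big(1+\frac{A_v(x_v)}{\mu_v}\Big).
\end{equation}
Up to a known factor, $Z(U)$ is the contraction value after every tensor outside $U$ is replaced by its mean. In particular $Z(\emptyset)=1$ and $\chi=d^{|E|}Z(V)\prod_v\mu_v$. Lemma \ref{lem:inverse} below shows that $Z(U)\ne0$ almost surely. For $X\subseteq U$ put
\[
F(U,X)=\frac{Z(U)}{Z(U\setminus X)}.
\]

\begin{thm}\label{thm:decay}
Assume (A) with $n\ge n_0(\delta)$, or (B). There are $s\in(0,1)$ and $\kappa>0$, depending only on $\delta$ in case (A) and absolute in case (B), with the following property. For every $U\subseteq V$, $v\in U$ and integer $r\ge0$, there is a function $\Phi$ of the tensors within distance $r$ of $v$ such that
\[
\E\left|\frac{\Phi}{F(U,\{v\})}-1\right|^s\le5e^{-\kappa r}.
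\]
\end{thm}

The last result identifies $\lambda=1$ as a phase boundary in the limit of large $d$.

\begin{thm}\label{thm:phase}
Let $G$ be $\Delta$-regular, let $\mu_v=\mu>0$ for all $v$, and let the $A_v$ have independent standard complex Gaussian entries. Then
\[
\Big|\frac1n\E\log|\chi|-\frac\Delta4\log d-\max\{0,\log\lambda\}\Big|\le\frac1{\sqrt d}+\frac1n .
\]
\end{thm}

Thus for $\lambda<1$ the bias has no effect, to leading order, on the growth rate of $|\chi|$. The theorem makes no claim of computational hardness in that range.

\section{Algorithm and Key Lemmas}\label{sec:alg}

\subsection{Algorithm}

For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$, and let $N[S]$ consist of $S$ and its neighbours. Then $|N[S]|\le|S|+|\partial S|$. Components of $S$ always refer to the induced subgraph, and the letter $\gamma$ denotes a nonempty connected set. Both $|S|$ and $|\partial S|$ are additive over the components of $S$.

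Expanding the product in (\ref{eq:Z}) gives
\[
Z(U)=\sum_{S\subseteq U}w(S),\qquad w(S)=\E_x\prod_{v\in S}\frac{A_v(x_v)}{\mu_v}.
\]
Different components of $S$ involve disjoint sets of edge labels, so $w$ is multiplicative over components.

For $X\subseteq U$, let $\cS(U,X)$ be the family of nonempty sets $S\subseteq U$ all of whose components meet $X$. Any subset of $U$ splits uniquely into the union $S$ of its components that meet $X$, and a remainder. Given $S$, the remainder is an arbitrary subset of $U\setminus(X\cup N[S])$. Hence
\[
Z(U)=Z(U\setminus X)+\sum_{S\in\cS(U,X)}w(S)\,Z\big(U\setminus(X\cup N[S])\big).
\]
Identities of this kind for polymer models go back to Gruber and Kunz \cite{GK}. Write $U'=U\setminus X$ and $X_S=N[S]\cap U'$. Dividing by $Z(U')$, we obtain
\begin{equation}\label{eq:rec}
F(U,X)=1+\sum_{S\in\cS(U,X)}\frac{w(S)}{F(U',X_S)}.
\end{equation}

Give each set the \emph{cost} $\|S\|=|S|+\lfloor\log d\rfloor\,|\partial S|$. For an integer budget $L\ge0$, define the truncation of (\ref{eq:rec}) by
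\begin{equation}\label{eq:trunc}
F_L(U,X)=1+\sum_{S\in\cS(U,X):\ \|S\|\le L}\frac{w(S)}{F_{L-\|S\|}(U',X_S)}.
\end{equation}
The recursion terminates because each nonempty set costs at least $1$.

Enumerate the vertices as $v_1,\dots,v_n$ and let $V_j=\{v_j,\dots,v_n\}$. Then $Z(V)=\prod_jF(V_j,\{v_j\})$. With $\kappa$ as in Lemma \ref{lem:param}, the algorithm evaluates (\ref{eq:trunc}) and outputs
\begin{equation}\label{eq:output}
\widehat\chi=d^{|E|}\prod_{v\in V}\mu_v\prod_{j=1}^nF_L(V_j,\{v_j\}),\qquad
L=\Big\lceil\frac1\kappa\log\frac{10n^2}{\ve\zeta}\Big\rceil .
\end{equation}

\subsection{Key Lemmas}

We begin with the size of the weights. The same calculation underlies the second moment bound in \cite{JCSH}.

\begin{lemma}\label{lem:weights}
For every $S\subseteq V$, we have $\E|w(S)|^2\le\lambda^{-2|S|}d^{-|\partial S|/2}$.
\end{lemma}

\begin{proof}
By independence and (\ref{eq:cov}), $\E|w(S)|^2$ equals $\prod_{v\in S}\mu_v^{-2}$ times the probability that two independent uniform labellings agree on all edges that meet $S$. There are $\frac12\big(\sum_{v\in S}\deg v+|\partial S|\big)$ such edges. Therefore
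\[
\E|w(S)|^2=d^{-|\partial S|/2}\prod_{v\in S}\mu_v^{-2}d^{-\deg(v)/2}.\qedhere
\]
\end{proof}

Next we bound inverse moments. For $0<t\le1/2$ set $K_t=e^{2t^2}$ in the phase invariant case. In the real Gaussian case we use only $t=1/2$, and set $K_{1/2}=3$. That $\log K_t$ is quadratic in $t$ is what will allow us to reach $\lambda=1+\delta$.

\begin{lemma}\label{lem:inverse}
Let $P$ be a function of $(A_v)_{v\in X}$ that is affine in each tensor separately and equals $1$ when all of them vanish. In the real Gaussian case, assume that its coefficients are real. Then $\E|P|^{-t}\le K_t^{|X|}$.

Consequently $Z(U)$, $F(U,X)$ and $F_L(U,X)$ are almost surely finite and nonzero. If $H$ is $F(U,X)$ or $F_L(U,X)$, then $H$ depends only on the tensors in $U$, and
\begin{equation}\label{eq:cond}
\E\big[\,|H|^{-t}\,\big|\,A_v,\ v\notin X\big]\le K_t^{|X|}.
\end{equation}
\end{lemma}

\begin{proof}
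We first show that $\E|1+\ell(A_v)|^{-t}\le K_t$ for every linear functional $\ell$, with real coefficients in the real case.

In the phase invariant case it suffices to bound the average $I(y)$ of $|1+ye^{i\phi}|^{-t}$ over $\phi\in[0,2\pi]$, for each $y\in\C$. For $|y|<1$, Parseval's identity applied to $(1+ye^{i\phi})^{-t/2}$ gives
\[
I(y)\le1+\sum_{j\ge1}\binom{-t/2}{j}^2,\qquad\text{where}\quad
\left|\binom{-t/2}{j}\right|=\frac t{2j}\prod_{k=1}^{j-1}\Big(1+\frac t{2k}\Big)\le\frac t{2j}(ej)^{t/2}.
\]
Hence $I(y)\le1+\frac14t^2e^{1/2}\sum_jj^{-3/2}\le1+2t^2\le K_t$. The bound extends to $|y|=1$ by Fatou's lemma. It extends to $|y|>1$ because $I(y)=|y|^{-t}I(1/y)$.

In the real case $\ell(A_v)$ is a centered Gaussian. Whatever its variance, its density is at most $1/2$ outside $(-1/2,1/2)$. So $\prob\{|1+\ell(A_v)|\le u\}\le2u$ for $u\le 1/2$, and trivially also for $u>1/2$. It follows that $\E|1+\ell(A_v)|^{-1/2}\le1+\int_1^\infty2y^{-2}\,dy=3$.

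Now use induction on $|X|$, the case $X=\emptyset$ being trivial. Pick $v\in X$ and let $P_0$ be $P$ with $A_v$ set to zero. By induction $\E|P_0|^{-t}\le K_t^{|X|-1}$, and in particular $P_0\neq0$ almost surely. Given the other tensors, $P/P_0=1+\ell(A_v)$ for a linear functional $\ell$. This proves the first claim.

The first claim applies directly to $Z(U)$, so all the ratios $F$ are finite and nonzero. By definition, and by induction on $L$, both $F(U,X)$ and $F_L(U,X)$ depend only on the tensors in $U$. Thus the denominators in (\ref{eq:rec}) and (\ref{eq:trunc}) do not depend on the tensors in $X$. Each numerator $w(S)$ is linear in every $A_v$ with $v\in S$, and $S$ meets $X$. Once the tensors outside $X$ are fixed, $H$ therefore has the form required of $P$. This gives (\ref{eq:cond}) and, by induction on $L$, shows that $F_L$ is almost surely finite and nonzero.
\end{proof}

The branches of the recursion are described as follows. A \emph{chain} from $(U,X)$ is a sequence $(S_1,\dots,S_m)$, with $m\ge0$, such that $S_i\in\cS(U_{i-1},X_{i-1})$ for each $i$, where
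\[
U_0=U,\qquad X_0=X,\qquad U_i=U_{i-1}\setminus X_{i-1},\qquad X_i=N[S_i]\cap U_i .
\]
The sets $X_0,\dots,X_m$ are pairwise disjoint, and
\begin{equation}\label{eq:chain}
S_i\subseteq X_{i-1}\cup X_i,\qquad |X_i|\le|S_i|+|\partial S_i|\qquad(1\le i\le m).
\end{equation}
We sum over chains by an induction of the type used by Koteck\'y and Preiss \cite{KP}.

\begin{lemma}\label{lem:sum}
Suppose that $\alpha,\beta,\eta>0$ satisfy
\begin{equation}\label{eq:crit}
\sum_{\gamma\ni v}(\alpha e^\eta)^{|\gamma|}(\beta e^\eta)^{|\partial\gamma|}\le\eta\qquad\text{for all }v\in V.
\end{equation}
Then the sum of $\prod_i\alpha^{|S_i|}\beta^{|\partial S_i|}$ over all chains from $(U,X)$, including the empty chain, is at most $e^{\eta|X|}$.
\end{lemma}

\begin{proof}
Use induction on $|U|$. If $X=\emptyset$, the only chain is the empty one. Otherwise $|U'|<|U|$. Splitting off $S_1$ and using $|X_S|\le|S|+|\partial S|$, we bound the sum by
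\[
1+\sum_{S\in\cS(U,X)}(\alpha e^\eta)^{|S|}(\beta e^\eta)^{|\partial S|}.
\]
Each summand is a product over the components of $S$. Assign each component to one of its vertices in $X$. Distinct components receive distinct vertices, so the last expression is at most
\[
\prod_{v\in X}\Big(1+\sum_{\gamma\ni v}(\alpha e^\eta)^{|\gamma|}(\beta e^\eta)^{|\partial\gamma|}\Big)\le e^{\eta|X|}.\qedhere
\]
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{lem:error}
Let $0<s\le1/8$, with $s=1/8$ in the real Gaussian case, and write $K=K_{4s}$. Let $\kappa,\eta>0$, and suppose that (\ref{eq:crit}) holds with
\begin{equation}\label{eq:ab}
\alpha=\lambda^{-s}K^{1/2}e^{\kappa},\qquad\beta=d^{\,\kappa-s/4}K^{1/2}.
\end{equation}
Then for all $X\subseteq U\subseteq V$ and $L\ge0$,
\[
\E\left|\frac{F_L(U,X)}{F(U,X)}-1\right|^s\le\big(K^{1/2}e^{\eta}\big)^{|X|}\,e^{-\kappa L}.
\]
\end{lemma}

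\begin{proof}
Let $D_L=F-F_L$. Subtracting (\ref{eq:trunc}) from (\ref{eq:rec}) gives
\[
D_L(U,X)=\sum_{\|S\|>L}\frac{w(S)}{F(U',X_S)}
-\sum_{\|S\|\le L}\frac{w(S)\,D_{L-\|S\|}(U',X_S)}{F(U',X_S)\,F_{L-\|S\|}(U',X_S)},
\]
where $S$ ranges over $\cS(U,X)$. We iterate this identity. For a chain put $L_i=L-\sum_{j\le i}\|S_j\|$, and call the chain \emph{terminal} if $m\ge1$ and $L_{m-1}\ge0>L_m$. The result is the exact finite expansion
\begin{equation}\label{eq:expansion}
\frac{D_L(U,X)}{F(U,X)}=\sum_{\text{terminal chains}}(-1)^{m-1}\,W_{\rm odd}\,W_{\rm even}\,R\,\widehat R,
\end{equation}
in which $W_{\rm odd}$ and $W_{\rm even}$ are the products of $w(S_i)$ over odd and even $i$, and
\[
R=\prod_{i=0}^m\frac1{F(U_i,X_i)},\qquad
\widehat R=\prod_{i=1}^{m-1}\frac1{F_{L_i}(U_i,X_i)}.
\]
The set of terminal chains does not depend on the tensors. Fix one of them, and let $t=4s$.

By (\ref{eq:chain}), the sets $S_i$ with odd $i$ are pairwise disjoint, so their weights are independent. The same holds for even $i$. Since $t\le2$, Jensen's inequality and Lemma \ref{lem:weights} give
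\[
\E|W_{\rm odd}|^t\ \E|W_{\rm even}|^t\le\prod_{i=1}^m\lambda^{-t|S_i|}\,d^{-t|\partial S_i|/4}.
\]

The factors of $R$ with index $j>i$ depend only on the tensors in $U_{i+1}$, which is disjoint from $X_i$. We can thus integrate over the tensors in $X_0$, then over those in $X_1$, and so on, removing one factor at each step by (\ref{eq:cond}). The same argument applies to $\widehat R$. As $K\ge1$,
\[
\max\big\{\E|R|^t,\ \E|\widehat R|^t\big\}\le K^{|X_0|+\dots+|X_m|}.
\]

Apply H\"older's inequality with four equal exponents, and then (\ref{eq:chain}):
\[
\E\big|W_{\rm odd}W_{\rm even}R\widehat R\big|^s\le
K^{|X|/2}\prod_{i=1}^m\big(\lambda^{-s}K^{1/2}\big)^{|S_i|}\big(d^{-s/4}K^{1/2}\big)^{|\partial S_i|}.
\]
A terminal chain has $\sum_i\|S_i\|>L$, and $e^{\kappa\|S\|}\le e^{\kappa|S|}d^{\kappa|\partial S|}$. So the right side is at most
\[
K^{|X|/2}e^{-\kappa L}\prod_{i=1}^m\alpha^{|S_i|}\beta^{|\partial S_i|}.
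\]
Finally $|\sum_jz_j|^s\le\sum_j|z_j|^s$ because $s\le1$. Summing over the chains in (\ref{eq:expansion}) with Lemma \ref{lem:sum} completes the proof.
\end{proof}

It remains to verify (\ref{eq:crit}). In site percolation with density $p\in(0,1)$, the cluster of $v$ equals a given $\gamma\ni v$ with probability $p^{|\gamma|}(1-p)^{|N[\gamma]\setminus\gamma|}$. Since $|N[\gamma]\setminus\gamma|\le|\partial\gamma|$, it follows that
\begin{equation}\label{eq:perc}
\sum_{\gamma\ni v}p^{|\gamma|}(1-p)^{|\partial\gamma|}\le1 .
\end{equation}
Taking $p=1/(\Delta+1)$ and using $|\partial\gamma|\le\Delta|\gamma|$ shows that
\begin{equation}\label{eq:count}
\#\{\gamma\ni v:|\gamma|=j\}\le\big(e(\Delta+1)\big)^j\le(6\Delta)^j .
\end{equation}

\begin{lemma}\label{lem:param}
The constants $d_0(\delta)$, $n_0(\delta)$ and $\lambda_0(\Delta)$ can be chosen so that the following holds. Under (A) with $n\ge n_0(\delta)$, and under (B), the hypotheses of Lemma \ref{lem:error} are satisfied with $K^{1/2}e^\eta\le5$. The parameters $s,\kappa,\eta$ depend only on $\delta$ in case (A), and are absolute in case (B).
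\end{lemma}

\begin{proof}
For (A), let $h=\log(1+\delta)<1$ and take
\[
s=h/64,\qquad\kappa=\eta=sh/8 .
\]
Then $K^{1/2}=e^{16s^2}=e^{sh/4}$, so $K^{1/2}e^\eta\le2$. By (\ref{eq:ab}),
\[
\alpha e^\eta\le e^{-sh/2}=:p<1,\qquad\beta e^\eta\le2d^{-s/8}.
\]
Choose $d_0$ with $2d_0^{-s/8}\le\eta(1-p)/2$. By (\ref{eq:perc}), the sets with $\partial\gamma\ne\emptyset$ contribute at most $\eta/2$ to (\ref{eq:crit}). Since $G$ is connected, the only other set is $\gamma=V$, which contributes at most $p^n$. Choose $n_0$ with $p^{n_0}\le\eta/2$.

For (B), take $s=1/8$, $\kappa=1/32$ and $\eta=1$. In both the real and the phase invariant case $K\le3$. Hence $\beta e^\eta=K^{1/2}e^\eta\le5$ and $\alpha e^\eta\le5\lambda^{-1/8}$. By (\ref{eq:count}), the left side of (\ref{eq:crit}) is at most $\sum_{j\ge1}(6\Delta\,5^{\Delta+1}\lambda^{-1/8})^j$. This is at most $1$ when $\lambda\ge\lambda_0(\Delta):=(12\Delta\,5^{\Delta+1})^8$.
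\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

In case (A) with $n<n_0(\delta)$, we sum (\ref{eq:chi}) directly, in time $d^{O(1)}$. Otherwise we use (\ref{eq:output}).

\vspace{.05in}
\noindent\emph{Accuracy.} By Lemmas \ref{lem:error} and \ref{lem:param} and Markov's inequality, for each $j$,
\[
\prob\left\{\left|\frac{F_L(V_j,\{v_j\})}{F(V_j,\{v_j\})}-1\right|>\frac\ve{2n}\right\}
\le\Big(\frac{2n}\ve\Big)^s5e^{-\kappa L}\le\frac\zeta n .
\]
With probability at least $1-\zeta$ none of these events occurs. In that case $|\widehat\chi/\chi-1|\le e^{\ve/2}-1\le\ve$.

\vspace{.05in}
\noindent\emph{Running time.} Let $\rho=(12\Delta e^{\Delta+1})^{-1}$. By (\ref{eq:count}), condition (\ref{eq:crit}) holds with $\alpha=\rho$ and $\beta=\eta=1$. Lemma \ref{lem:sum} then shows that at most $e\rho^{-L}$ chains from $(V_j,\{v_j\})$ have $\sum_i|S_i|\le L$.

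A call with remaining budget $L'$ lists the sets $S\in\cS(U,X)$ with $|S|\le L'$, and keeps those with $\|S\|\le L'$. Each listed set corresponds to a different one of the chains just counted. The listing takes time $n^{O(1)}$ per set, because every member of $\cS(U,X)$ is obtained from a smaller member, or from $\emptyset$, by adding one vertex. The weight $w(S)$ is an average over at most $d^{\Delta L}$ labellings of the edges that meet $S$. The total time is therefore
\[
n^{O(1)}\big(d^\Delta/\rho\big)^L\le(n/\ve\zeta)^{C\log d}.
\]

\vspace{.05in}
\noindent\emph{The torus.} Take $c=\kappa/2$. Then $L\le\sqrt n$ unless $n$ is bounded by a constant, and in the latter case we again sum directly. It suffices to compute $w(\gamma)$ for connected $\gamma$ with $\|\gamma\|\le L$ in time $(nd)^{O(1)}e^{O(L)}$.

A full row and a full column together contain at least $2\sqrt n-1>L$ vertices. By symmetry, we may thus assume that $\gamma$ contains no full row. Each row that meets $\gamma$ then contains at least two edges of $\partial\gamma$, so $\gamma$ meets at most $|\partial\gamma|/2$ rows. Average each tensor over its labels in $\partial\gamma$. Then contract the tensors of $\gamma$ one at a time, in order along each column and column by column. At every moment, at most two horizontal edges per row and at most two vertical edges are open. The cost is at most $n\,d^{|\partial\gamma|+O(1)}$, and
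\[
d^{|\partial\gamma|}\le\exp\big((\lfloor\log d\rfloor+1)|\partial\gamma|\big)\le e^{4\|\gamma\|}\le e^{4L}.
\]
This gives the second bound on the running time. \hfill$\Box$

\subsection{Proofs of Theorems \ref{thm:decay} and \ref{thm:phase}}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Take $\Phi=F_r(U,\{v\})$. Along a chain from $(U,\{v\})$, each component of $S_i$ meets $X_{i-1}$. By induction, $S_i$ and $X_i$ lie within distance $|S_1|+\dots+|S_i|$ of $v$. Hence $\Phi$ involves only tensors within distance $r$ of $v$. The estimate follows from Lemmas \ref{lem:error} and \ref{lem:param}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
We have $\frac1n\log|\chi|=\frac\Delta4\log d+\log\lambda+\frac1n\log|Z(V)|$. So it suffices to show that $\E\log|Z(V)|$ is within $n/\sqrt d+1$ of $n\max\{0,-\log\lambda\}$.

For the upper bound, note that the weights $w(S)$ of distinct sets are orthogonal in $L^2$. Fix a spanning tree of $G$. A set $S$ is determined, up to complementation, by which edges of the tree lie in $\partial S$. Lemma \ref{lem:weights} thus gives
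\[
\E|Z(V)|^2\le\max\{1,\lambda^{-2n}\}\sum_{S\subseteq V}d^{-|\partial S|/2}\le2\max\{1,\lambda^{-2n}\}\,(1+d^{-1/2})^{n-1}.
\]
The upper bound follows from Jensen's inequality.

For the lower bound, multiply every $A_v$ by the same $z\in\C$. This turns $Z(V)$ into a polynomial in $z$ with constant term $1$ and leading coefficient $w(V)$. For $|z|=1$ its law is that of $Z(V)$. By Jensen's formula, the average of the logarithm of its modulus over the unit circle is at least $\max\{0,\log|w(V)|\}$. Hence
\begin{equation}\label{eq:lower}
\E\log|Z(V)|\ge\max\{0,\E\log|w(V)|\}.
\end{equation}
Here $w(V)=\lambda^{-n}d^{-|E|/2}\chi_0$, where $\chi_0$ is the contraction value of the network $(A_v)$.

Order the vertices so that each except the last has a later neighbour. Let $\psi_i$ be the tensor obtained by contracting the first $i$ vertices, with $\psi_0=1$ and $\psi_n=\chi_0$. Let $m_i=d^{k_i}$, where $k_i$ is the number of later neighbours of the $i$th vertex. Then $\prod_im_i=d^{|E|}$, $m_n=1$, and $m_i\ge d$ for $i<n$.

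Viewed as a matrix, $\psi_i$ is the product of an independent Gaussian matrix having $m_i$ rows with a reshaping of $\psi_{i-1}$. By the singular value decomposition, conditionally on $\psi_{i-1}$, the ratio $\|\psi_i\|_2^2/\|\psi_{i-1}\|_2^2$ is a convex combination of ${\rm Gamma}(m_i,1)$ variables. Each of these has expected logarithm $\Gamma'(m_i)/\Gamma(m_i)\ge\log m_i-1/m_i$. Concavity of the logarithm gives
\[
\E\log|\chi_0|^2\ge|E|\log d-\frac nd-1 .
\]
Therefore $\E\log|w(V)|\ge-n\log\lambda-n/(2d)-1/2$. Together with (\ref{eq:lower}), this proves the lower bound.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

We have shown that a bias of order $d^{-\Delta/4}$ makes a random tensor network on a graph of degree $\Delta$ tractable at every fixed bond dimension. The error analysis uses only two properties of the weights: their second moments, and their linearity in independent tensors whose laws give the inverse moment bound of Lemma \ref{lem:inverse}. It does not use a zero-free region or any geometry of the graph.

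Several questions remain. We have no hardness result for $\lambda<1$, and none is known for approximate contraction even at zero mean \cite{JCSH}. For real Gaussian entries we obtain the predicted order of the threshold but not its constant. Our values of $d_0$ and $\lambda_0$ are far larger than the numerics of \cite{CJHS} suggest. Finally, on general graphs the exponent of the running time grows as $\log d$, and we do not know whether this can be avoided as it is on the torus.

\begin{thebibliography}{99}

\bibitem{AM} M.~Aizenman and S.~Molchanov, ``Localization at large disorder and at extreme energies: an elementary derivation'', Comm. Math. Phys. 157 (1993), 245--278.

\bibitem{BG} A.~Bandyopadhyay and D.~Gamarnik, ``Counting without sampling: new algorithms for enumeration problems using statistical physics'', Proceedings of SODA, 2006.

\bibitem{Bath} ``Bath-induced locality in random projected entangled pair states: classical simulability, sampling, and the sign problem'', arXiv:2612.16862, 2026.

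\bibitem{CJHS} J.~Chen, J.~Jiang, D.~Hangleiter and N.~Schuch, ``Sign problem in tensor network contraction'', arXiv:2404.19023, 2024.

\bibitem{EM} L.~Eldar and S.~Mehraban, ``Approximating the permanent of a random matrix with vanishing mean'', Proceedings of FOCS, 2018.

\bibitem{GG} S.~Gonz\'alez-Garc\'ia, S.~Sang, T.~H.~Hsieh, S.~Boixo, G.~Vidal, A.~C.~Potter and R.~Vasseur, ``Random insights into the complexity of two-dimensional tensor network calculations'', arXiv:2307.11053, 2023.

\bibitem{GC} J.~Gray and G.~K.-L.~Chan, ``Hyperoptimized approximate contraction of tensor networks with arbitrary geometry'', Phys. Rev. X 14 (2024), 011009.

\bibitem{GK} C.~Gruber and H.~Kunz, ``General properties of polymer systems'', Comm. Math. Phys. 22 (1971), 133--161.

\bibitem{HHEG} J.~Haferkamp, D.~Hangleiter, J.~Eisert and M.~Gluza, ``Contracting projected entangled pair states is average-case hard'', Phys. Rev. Research 2 (2020), 013010.

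\bibitem{HPR} T.~Helmuth, W.~Perkins and G.~Regts, ``Algorithmic Pirogov--Sinai theory'', Probab. Theory Related Fields 176 (2020), 851--895.

\bibitem{JCSH} J.~Jiang, J.~Chen, N.~Schuch and D.~Hangleiter, ``Positive bias makes tensor-network contraction tractable'', arXiv:2410.05414, 2024.

\bibitem{KP} R.~Koteck\'y and D.~Preiss, ``Cluster expansion for abstract polymer models'', Comm. Math. Phys. 103 (1986), 491--498.

\bibitem{MS} I.~L.~Markov and Y.~Shi, ``Simulating quantum computation by contracting tensor networks'', SIAM J. Comput. 38 (2008), 963--981.

\bibitem{MZMAG} S.~Midha, Y.~F.~Zhang, D.~Malz, D.~A.~Abanin and S.~Gopalakrishnan, ``Algorithmic locality of quantum tensor network belief propagation'', arXiv:2604.21919, 2026.

\bibitem{MoSh} A.~Montanari and D.~Shah, ``Counting good truth assignments of random $k$-SAT formulae'', Proceedings of SODA, 2007.

\bibitem{PR} V.~Patel and G.~Regts, ``Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials'', SIAM J. Comput. 46 (2017), 1893--1919.

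\bibitem{SWVC} N.~Schuch, M.~M.~Wolf, F.~Verstraete and J.~I.~Cirac, ``Computational complexity of projected entangled pair states'', Phys. Rev. Lett. 98 (2007), 140506.

\bibitem{W} D.~Weitz, ``Counting independent sets up to the tree threshold'', Proceedings of STOC, 2006.

\end{thebibliography}

\end{document}
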